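\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Uniquely realisable graphs in analytic normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dewar, Hewetson and Nixon proved that a graph is globally rigid in an analytic normed plane exactly when it is 2-connected and redundantly rigid. They conjectured that 2-connected, $2d$-edge-connected graphs are globally rigid in every $d$-dimensional normed space with finitely many linear isometries. We show that their theorem has no analogue in any dimension $d\geq 14$, and that their conjecture is false in every dimension $d\geq 15$. The counterexamples lie in a space whose norm is the sum of two Euclidean norms. There, a graph can contain about $d^2/16$ edge-disjoint spanning trees and still be flexible. We then determine the true order of the connectivity threshold for analytic norms: every 2-connected, $10d^2$-edge-connected graph is globally rigid, at almost every placement, in every $d$-dimensional analytic normed space with finitely many linear isometries. We also prove that vertex-redundant rigidity implies global rigidity in all such spaces.
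\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real normed space of finite dimension $d$. A \emph{bar-joint framework} $(G,p)$ in $X$ consists of a finite simple graph $G=(V,E)$ together with a point $p_v\in X$ for each vertex $v$. The framework is globally rigid if its edge lengths determine $p$ up to an isometry of $X$. For generic frameworks in the Euclidean plane, the work of Hendrickson \cite{Hen}, Connelly \cite{Con05} and Jackson and Jord\'an \cite{JJ} reduces this property to connectivity and redundant rigidity. In higher-dimensional Euclidean spaces these conditions are no longer sufficient \cite{Con91,JKT}.

Non-Euclidean spaces have appeared to be better behaved. If $X$ has finitely many linear isometries then its only continuous rigid motions are translations, and a rigid graph must contain $d$ edge-disjoint spanning trees. The converse holds in every non-Euclidean plane \cite{KP,D20}. Kitson and Power \cite{KP} conjectured that it also holds in $\ell_p^d$ for $p\neq2$; see \cite{DKN} for partial results. The Euclidean and cylindrical spaces in which the corresponding count is known to be insufficient all admit rotations (see \cite[Section 2.2]{D25}).

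A non-Euclidean normed space is \emph{analytic} if its norm is real analytic away from the origin. Dewar, Hewetson and Nixon \cite{DHN} proved that, in an analytic space with finitely many linear isometries, every globally rigid graph on at least two vertices is 2-connected and redundantly rigid. Their main theorem is the converse for $d=2$. For even $p\geq4$, Sugiyama and Tanigawa \cite{ST} went on to show that global rigidity is a generic property in $\ell_p^2$. Two proposals for higher dimensions are made in \cite[Section 7.3]{DHN}, both for spaces with finitely many linear isometries. The first is the conjecture that every 2-connected, $2d$-edge-connected graph is globally rigid. The second is that, as in Euclidean space \cite{Tan}, a graph should be globally rigid if it stays rigid after the deletion of any one vertex.

Our main result shows that the absence of rotations is not enough to carry the planar theory into higher dimensions. Write $|\cdot|$ for the Euclidean norm and let $X_d$ be $\R^d$ with the norm
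\begin{equation}\label{eq:norm}
\|x\|=|x|+|\Lambda x|,\qquad \Lambda=\operatorname{diag}(1,2,\dots,d).
\end{equation}
(Rigidity and global rigidity of graphs are defined in Section \ref{sec:rig}.)

\begin{thm}\label{thm:main}
For $d\geq2$ the space $X_d$ is analytic and has finitely many linear isometries. Moreover, the following hold.
\begin{enumerate}[(i)]
\item For every $d\geq14$ there is a 2-connected graph that is redundantly rigid, but not globally rigid, in $X_d$.
\item For every $d\geq15$ there is a 2-connected graph of edge-connectivity at least $\max\{2d,\lfloor d^2/8\rfloor\}$ that is neither rigid nor globally rigid in $X_d$.
\end{enumerate}
\end{thm}

Part (i) says that the characterisation in \cite{DHN} does not extend, and part (ii) disproves the conjecture. A $2k$-edge-connected graph has $k$ edge-disjoint spanning trees \cite{NW}, so part (ii) also shows that tree packing does not characterise rigidity. Our second theorem corrects the conjecture for analytic norms. By Theorem \ref{thm:main}(ii), its quadratic bounds are best possible up to a constant factor.

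\begin{thm}\label{thm:conn}
Let $X$ be a $d$-dimensional analytic normed space with finitely many linear isometries.
\begin{enumerate}[(i)]
\item Every $5d^2$-edge-connected graph is rigid in $X$.
\item Every 2-connected, $10d^2$-edge-connected graph is globally rigid in $X$, and its globally rigid placements contain an open conull set.
\end{enumerate}
\end{thm}

The second proposal of \cite{DHN} turns out to be correct for every analytic norm.

\begin{thm}\label{thm:vertex}
Let $X$ be an analytic normed space with finitely many linear isometries, and let $G=(V,E)$ be a graph with $|V|\geq3$. If $G-v$ is rigid in $X$ for all $v\in V$, then $G$ is globally rigid in $X$, and its globally rigid placements contain an open conull set.
\end{thm}

The planar case of Theorem \ref{thm:vertex}, without the final assertion, is in \cite{DHN}. Dewar \cite{D25} proved an analogous result for the non-analytic space $\ell_\infty^d$.

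The obstruction behind Theorem \ref{thm:main} is simple to describe. The $ab$ edge vectors of a copy of $K_{a,b}$ span at most $a+b-1$ dimensions, and the gradient of \eqref{eq:norm} at $z$ is a combination of $z$ and $\Lambda^2z$. Hence a copy of $K_{a,b}$ joining two rigid bodies removes at most $2(a+b-1)$ degrees of freedom, although it has $ab$ edges. The use of large cliques as bodies goes back to Lov\'asz and Yemini \cite{LY}. The degree argument that produces a second realisation is in the spirit of Hendrickson \cite{Hen} and Gortler, Healy and Thurston \cite{GHT}.

For Theorem \ref{thm:conn}(i) we adapt the random ordering method with which Vill\'anyi \cite{Vil} proved that $d(d+1)$-connected graphs are globally rigid in Euclidean space. We order the parts of a partition instead of the vertices, and we replace his use of 1-extensions by a differential argument. The Euclidean proofs of global rigidity rely on its being a generic property \cite{Con05,GHT}, which is not known for general analytic norms. We work instead with analytic families of equivalent placements and show directly that they come from isometries. The idea of moving one vertex while the rest of the framework is held rigid is Tanigawa's \cite{Tan}.

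The paper is arranged as follows. Section \ref{sec:back} sets out the geometry of analytic norms and our notion of a generic placement. In Section \ref{sec:loose} we prove a partition lemma which implies Theorem \ref{thm:conn}(i). Section \ref{sec:global} treats global rigidity and contains the proofs of Theorems \ref{thm:conn}(ii) and \ref{thm:vertex}. In Section \ref{sec:sum} we study $X_d$, prove Theorem \ref{thm:main} and record what remains open.

\section{Rigidity in analytic normed spaces}\label{sec:back}

Throughout Sections \ref{sec:back}--\ref{sec:global}, $X$ is an analytic normed space of dimension $d\geq2$ whose group $\Gamma$ of linear isometries is finite. We write $\D$ for derivatives. We repeatedly use the fact that an analytic function on a connected open set either vanishes identically or has a null zero set.

\subsection{Support functionals}

Let $\varphi_z\in X^*$ be the derivative of $\frac12\|\cdot\|^2$ at $z$. The space $X$ is smooth and strictly convex \cite[Lemma 3.1]{DN}, so the map $\varphi\colon X\to X^*$, $z\mapsto\varphi_z$, is a homeomorphism. It is analytic on $X\sm\{0\}$ and homogeneous of degree one. In particular
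\[
\varphi_z(z)=\|z\|^2,\qquad \D\varphi(z)\,z=\varphi_z\quad(z\neq0),\qquad \varphi_{gz}\circ g=\varphi_z\quad(g\in\Gamma).
\]

\begin{lem}\label{lem:basic}
Let $U\subseteq X$ be non-empty and open.
\begin{enumerate}[(i)]
\item The functionals $\varphi_z$ with $z\in U$ span $X^*$.
\item The derivative $\D\varphi(z)$ is invertible for almost every $z$.
\item If $A$ is an invertible linear map with $\|Az\|=\|z\|$ for all $z\in U$, then $A\in\Gamma$.
\item There are $z_1,\dots,z_{d^2}\in X$ such that the only linear map $A\colon X\to X$ with $\varphi_{z_i}(Az_i)=0$ for all $i$ is $A=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $\varphi(U)$ is open. As $\varphi$ is surjective, Sard's theorem shows that its Jacobian determinant is not identically zero, which gives (ii). For (iii), the function $\|Az\|-\|z\|$ is analytic on the connected set $X\sm\{0\}$.

Finally, suppose that $\varphi_z(Az)=0$ for all $z$. Then $\|e^{tA}z\|$ does not depend on $t$, so $e^{tA}\in\Gamma$ for all $t$. Since $\Gamma$ is finite, $A=0$. Thus the functionals $A\mapsto\varphi_z(Az)$ span the dual of the $d^2$-dimensional space of linear maps, and (iv) follows.
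\end{proof}

\subsection{Frameworks and graphs}\label{sec:rig}

A \emph{placement} of $G=(V,E)$ is an element $p\in X^V$. The \emph{rigidity map} is
\[
f_G\colon X^V\to\R^E,\qquad p\mapsto\left(\tfrac12\|p_v-p_w\|^2\right)_{vw\in E}.
\]
Placements $p,q$ are \emph{equivalent} if $f_G(p)=f_G(q)$, and \emph{congruent} if an isometry of $X$ carries $p$ to $q$. The framework $(G,p)$ is \emph{globally rigid} if every placement equivalent to $p$ is congruent to $p$.

Suppose that no edge has length zero. A \emph{flex} of $(G,p)$ is an element of $\ker\D f_G(p)$, that is, a vector $u\in X^V$ with
\[
\varphi_{p_v-p_w}(u_v-u_w)=0\qquad\text{for all }vw\in E.
\]
As $\Gamma$ is finite, the trivial flexes are the constant ones. The framework is \emph{infinitesimally rigid} if it has no other flexes.

We use the definitions for graphs given in \cite{DHN}. The graph $G$ is \emph{rigid} in $X$ if some $(G,p)$ is infinitesimally rigid, and \emph{flexible} otherwise. It is \emph{redundantly rigid} if there is a placement $p$ such that $(G-e,p)$ is infinitesimally rigid for every edge $e$. It is \emph{globally rigid} if its set of globally rigid placements has non-empty interior. We need the following two results.

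\begin{thm}[{\cite[Theorem 3.8]{DHN}}]\label{thm:nec}
If a graph with at least two vertices is globally rigid in $X$, then it is 2-connected and redundantly rigid in $X$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.10]{DN}}]\label{thm:open}
If $(G,p)$ is globally rigid and infinitesimally rigid in $X$, then so is $(G,q)$ for all $q$ in a neighbourhood of $p$.
\end{thm}

\subsection{Generic placements}

For a partition $\cP$ of $V$, let $X^\cP\subseteq X^V$ be the space of vectors that are constant on each part. We call $p\in X^V$ \emph{generic} if it is injective and satisfies the following conditions.
\begin{enumerate}
\item[(G1)] For every partition $\cP$ of $V$ and every set $F$ of pairs of vertices, the rank on $X^\cP$ of the functionals $u\mapsto\varphi_{p_v-p_w}(u_v-u_w)$, $vw\in F$, is the largest attained by any injective placement.
\item[(G2)] For every vertex $v$ and every set $W\subseteq V-v$ of size $d^2$, the only linear map $A$ with $\varphi_{p_v-p_w}(A(p_v-p_w))=0$ for all $w\in W$ is $A=0$.
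\end{enumerate}

The injective placements form a connected open set, since $d\geq2$. Each of the finitely many conditions above excludes the common zeros of some analytic functions which are not all identically zero; for (G2) this is Lemma \ref{lem:basic}(iv). So the generic placements form an open conull set. This set is invariant under translations, and restrictions of generic placements are generic.

If $G$ is rigid then all its generic placements are infinitesimally rigid. Applying (G1) to the partition $\{\{v\},V-v\}$, and using that $\varphi$ is surjective, we also obtain the following property of a generic placement.
\begin{enumerate}
\item[(G3)] For each vertex $v$, any $d$ or fewer of the functionals $\varphi_{p_v-p_w}$, $w\neq v$, are linearly independent.
\end{enumerate}

\section{Loose partitions and rigidity}\label{sec:loose}

We say that a partition $\cP$ of $V$ is \emph{loose} for $(G,p)$ if, for any two distinct parts, some flex of $(G,p)$ lying in $X^\cP$ takes different values on them. An edge \emph{leaves} a set if exactly one of its ends is in the set. The next lemma is used for both parts of Theorem \ref{thm:conn}.

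\begin{lem}\label{lem:loose}
Let $p$ be generic and let $\cP$ be a loose partition for $(G,p)$ with $|\cP|\geq2$. Then at least two parts of $\cP$ are each left by fewer than $5d^2$ edges.
\end{lem}

\begin{proof}
Edges inside a part impose no condition on $X^\cP$, so we delete them. For $F\subseteq E$ let $r(F)$ be the rank appearing in (G1). Constant vectors are flexes, so
\begin{equation}\label{eq:upper}
r(E)\leq d(|\cP|-1).
\end{equation}
By (G3) and looseness, no vertex has $d$ or more neighbours in a single part.

Order the vertices of each part $C$ so that the first one, $x_C$, has the largest degree in $C$. Order the parts uniformly at random. This gives an ordering of $V$. Now go through the vertices in order, and at each vertex $x$ add the edges joining $x$ to the set $N^-(x)$ of its earlier neighbours. Let $j(x)=|N^-(x)|$, and let $c(x)$ be the resulting increase in $r$. Then $\sum_xc(x)=r(E)$. We claim that:
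\begin{enumerate}[(a)]
\item if $j(x)\geq1$ then $c(x)\geq1$;
\item $c(x_C)\geq\min\{j(x_C),d\}$;
\item if $j(x_C)\geq d^2$ then $c(x_C)\geq d+1$.
\end{enumerate}

Let $K\subseteq X^\cP$ be the kernel of the edges added before $x$. It contains every flex of $(G,p)$ in $X^\cP$, so it separates any two parts. None of these edges meets $x$, so $K$ does not depend on $p_x$. Choose a ball $U$ about $p_x$ within which $x$ can be moved while the placement stays generic. For every $y\in U$, the number $c(x)$ is the rank of
\[
\Theta_y\colon K\to\R^{N^-(x)},\qquad u\mapsto\bigl(\varphi_{y-p_w}(u_x-u_w)\bigr)_{w\in N^-(x)}.
\]
If $w\in N^-(x)$, then some $u\in K$ has $u_x\neq u_w$, and (a) follows from Lemma \ref{lem:basic}(i). If $x=x_C$, then $K$ contains the space $K_0$ of vectors in $X^\cP$ that vanish outside $C$. By (G3), $\Theta_y(K_0)$ has dimension $\min\{j(x),d\}$, which proves (b).

For (c), let $x=x_C$ and suppose that $j(x)\geq d^2$ and $c(x)=d$. The set $N^-(x)$ meets at least two parts, so we may choose $u\in K$ that is not constant on $N^-(x)$. Since $\Theta_y(K)=\Theta_y(K_0)$, for each $y\in U$ there is a unique $t(y)\in X$ with
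\begin{equation}\label{eq:t}
\varphi_{y-p_w}(t(y)-u_w)=0\qquad\text{for all }w\in N^-(x).
\end{equation}
The map $t$ is analytic by Cramer's rule. Differentiate the equation for $w$ in the direction $z=y-p_w$. Using $\D\varphi(z)z=\varphi_z$ and \eqref{eq:t}, we obtain $\varphi_z(\D t(y)z)=0$. By (G2), $\D t(y)=0$, so $t$ is constant on $U$. Now \eqref{eq:t} and Lemma \ref{lem:basic}(i) give $u_w=t$ for all $w\in N^-(x)$. This contradiction proves (c).

Next fix a part $C$ that is left by at least $5d^2$ edges. Let $\Delta$ be the degree of $x_C$ and let $n$ be the number of vertices of $C$ with positive degree, so that $n\Delta\geq5d^2$. Put $j=j(x_C)$. We show that, for every positive integer $s$,
\begin{equation}\label{eq:prob}
\Pr(j<s)\leq\frac{s+d-2}{\Delta}.
\end{equation}
For a part $B$, let $m(B)\leq d-1$ be the number of neighbours of $x_C$ in $B$, and let $W(B)$ be the sum of $m$ over the parts preceding $B$. Thus $m(C)=0$ and $j=W(C)$. If we exchange $B$ and $C$ in the ordering, the new value of $W(B)$ is at most the old value of $W(C)$. Hence $\Pr(j<s)\leq\Pr(W(B)<s)$. In every ordering, the sum of $m(B)$ over the parts with $W(B)<s$ is at most $(s-1)+(d-1)$. Therefore
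\[
\Delta\Pr(j<s)\leq\sum_Bm(B)\Pr(W(B)<s)\leq s+d-2,
\]
which is \eqref{eq:prob}.

By (b), (c) and \eqref{eq:prob},
\[
\mathbb{E}\,c(x_C)\geq d+1-\sum_{s=1}^d\Pr(j<s)-\Pr(j<d^2)\geq d+1-\frac{5d^2-d-4}{2\Delta}\geq d+1-\frac n2.
\]
Each of the other $n-1$ vertices of positive degree in $C$ has an earlier neighbour with probability at least $1/2$. So (a) gives
\[
\mathbb{E}\sum_{x\in C}c(x)\geq d+1-\frac n2+\frac{n-1}2=d+\frac12.
\]
If all parts but at most one were left by at least $5d^2$ edges, we would have $r(E)\geq(d+\frac12)(|\cP|-1)$. This contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}(i)]
Let $p$ be generic. Put two vertices in the same part when every flex of $(G,p)$ takes the same value on them. This partition is loose. If $G$ is $5d^2$-edge-connected, then Lemma \ref{lem:loose} shows that it has only one part, so every flex is constant.
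\end{proof}

\section{Sufficient conditions for global rigidity}\label{sec:global}

\subsection{Branches}

Let $G=(V,E)$ be rigid in $X$. A \emph{branch} of $G$ is an analytic map $\psi=(\psi_v)_{v\in V}\colon U\to X^V$ with $f_G\circ\psi=f_G$, where $U=\prod_{v\in V}U_v$ is a product of open balls and all placements in $U$ and in $\psi(U)$ are generic. The branch is \emph{trivial} if there is $g\in\Gamma$ with
\[
\psi_v(p)-\psi_w(p)=g(p_v-p_w)\qquad\text{for all }v,w\in V\text{ and }p\in U.
\]
By analyticity, it is enough to check this on a non-empty open subset of $U$. The next lemma plays the role of the familiar fact that a Euclidean framework equivalent to a generic rigid one is itself generic up to congruence (see \cite{Con05,GHT}).

\begin{lem}\label{lem:branch}
Let $G$ be rigid in $X$.
\begin{enumerate}[(i)]
\item If $Z\subseteq X^V$ is null and invariant under translations, then almost every placement is equivalent to no member of $Z$.
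\item If every branch of $G$ is trivial, then the globally rigid placements of $G$ contain an open conull set.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a rigid spanning subgraph $H$ of $G$ with exactly $d(|V|-1)$ edges. Fix a vertex $v_0$ and let $Y=\{q\in X^V:q_{v_0}=0\}$. The restriction $f_H|_Y$ is a locally Lipschitz map between spaces of equal dimension. It is a local analytic diffeomorphism at each generic placement.

(i) The set $f_H(Z)=f_H(Z\cap Y)$ is null. Since $f_H$ is a submersion almost everywhere, its preimage is null too.

(ii) By (i), for almost every $p$, both $p$ and all placements equivalent to it are generic. Cover the generic placements in $Y$ by countably many open sets $O$ of generic placements on which $f_H$ is a diffeomorphism onto its image. For each $O$, write the open set of generic $p$ with $f_H(p)\in f_H(O)$ as a countable union of products of balls $U$. On each $U$ consider the map $\psi=(f_H|_O)^{-1}\circ f_H$.

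For each of these countably many maps, the equation $f_G(\psi(p))=f_G(p)$ holds either on all of $U$, in which case $\psi$ is a branch, or only on a null set. Hence, for almost every $p$, each placement equivalent to $p$ is a translate of $\psi(p)$ for some branch $\psi$, and so is congruent to $p$. Now apply Theorem \ref{thm:open}.
\end{proof}

Fix a branch $\psi$ and a vertex $x$. Let $\cP_x$ be the partition of $V-x$ in which $v$ and $w$ lie in the same part when $\psi_v-\psi_w$ does not depend on $p_x$. We say that $x$ is \emph{split} if $|\cP_x|\geq2$.

\begin{lem}\label{lem:Px}
For almost every $p\in U$, the partition $\cP_x$ is loose for the generic framework $(G-x,\psi(p)|_{V-x})$. In particular, if $G-x$ is rigid then $x$ is not split.
\end{lem}

\begin{proof}
The edge lengths of $G-x$ do not depend on $p_x$. So each directional derivative of $\psi|_{V-x}$ with respect to $p_x$ is a flex of this framework, and it is constant on the parts of $\cP_x$. If $v$ and $w$ lie in different parts, then the derivative of $\psi_v-\psi_w$ with respect to $p_x$ is analytic and not identically zero. Hence it is non-zero almost everywhere.
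\end{proof}

The following lemma is where isometries are produced.

\begin{lem}\label{lem:star}
Suppose that $x$ is not split and has more than $d^2$ neighbours. Then there is $g\in\Gamma$ such that $\psi_x(p)-\psi_w(p)=g(p_x-p_w)$ for all $w\in N(x)$ and $p\in U$.
\end{lem}

\begin{proof}
For $w\in N(x)$, regard $z_w=p_x-p_w$ and $z'_w=\psi_x-\psi_w$ as functions on $U$. As $x$ is not split, the derivative $A=A(p)$ of $z_w'$ with respect to $p_x$ is the same for every $w$. Differentiating $\|z_w'\|^2=\|z_w\|^2$ gives
\begin{equation}\label{eq:A}
\varphi_{z'_w}\circ A=\varphi_{z_w}\qquad\text{for all }w\in N(x).
\end{equation}
By (G3), $A$ is invertible.

Take $p\in U$ at which the map $p\mapsto A(p)$ has maximal rank and every $\D\varphi(z_w)$ is invertible. Such placements are dense in $U$. Near $p$, the level set $M$ of $A$ through $p$ is a manifold of codimension at most $d^2$.

Suppose that none of the linear maps $z_w\colon T_pM\to X$ is surjective. Then for each $w$ there is a non-zero $\zeta_w\in X^*$ such that $\zeta_w\circ z_w$ vanishes on $T_pM$. These functionals on $X^V$ are linearly independent and there are more than $d^2$ of them, which is impossible. So, after shrinking $M$, there is a neighbour $w$ for which $z=z_w$ is a submersion $M\to X$ and $\D\varphi(z)$ is invertible throughout $M$.

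Put $z'=z_w'$ and $y=A^{-1}z'$, and use a dot for a derivative along $M$. Since $A$ is constant on $M$, equation \eqref{eq:A} and the identity $\|z'\|=\|z\|$ give
\[
\varphi_z(y)=\varphi_{z'}(z')=\varphi_z(z),\qquad \varphi_z(\dot y)=\varphi_{z'}(\dot z')=\varphi_z(\dot z).
\]
Differentiating $\varphi_z(y-z)=0$ therefore yields $(\D\varphi(z)\dot z)(y-z)=0$. The functional $\D\varphi(z)\dot z$ can be any element of $X^*$, so $y=z$ on $M$. Thus $\|Az\|=\|z'\|=\|z\|$ for all $z$ in an open subset of $X$, and $A\in\Gamma$ by Lemma \ref{lem:basic}(iii).

So $A$ takes values in the finite set $\Gamma$ on a dense subset of the connected set $U$. By continuity it is a constant $g\in\Gamma$. Now \eqref{eq:A} reads $\varphi_{z'_w}=\varphi_{gz_w}$, and $\varphi$ is injective.
\end{proof}

\subsection{Edge-connectivity}

A highly edge-connected graph can become flexible when one vertex is deleted, so Lemma \ref{lem:Px} does not by itself rule out split vertices. We do this by an uncrossing argument.

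\begin{proof}[Proof of Theorem \ref{thm:conn}(ii)]
Let $G$ be 2-connected and $10d^2$-edge-connected. Then $G$ is rigid by part (i), and every vertex has more than $d^2$ neighbours. Let $\psi$ be a branch of $G$.

Suppose that some vertex is split. For a split vertex $x$, call a part of $\cP_x$ \emph{light} if fewer than $5d^2$ edges of $G-x$ leave it. By Lemmas \ref{lem:loose} and \ref{lem:Px}, each split vertex has at least two light parts. Choose a split vertex $x$ and a light part $C\in\cP_x$ with $|C|$ as small as possible.

Since $G-x$ is connected, it has an edge $yy'$ with $y\in C$ and $y'\notin C$. If $y$ were not split, then Lemma \ref{lem:star} would give $\psi_y-\psi_{y'}=g(p_y-p_{y'})$ for some $g\in\Gamma$. This does not depend on $p_x$, contradicting $y'\notin C$. Hence $y$ is split, and it has a light part $C'$ that does not contain $x$.

The set $C'\sm C$ contains neither $x$ nor $y$. Consider an edge of $G$ leaving it. If the other end is in $C$, then it is an edge of $G-x$ leaving $C$. Otherwise the other end lies outside $C\cup C'$, and in particular is not $y$, so it is an edge of $G-y$ leaving $C'$. Thus fewer than $10d^2$ edges of $G$ leave $C'\sm C$, and this set must be empty. But then $C'\subseteq C-y$, contrary to the choice of $C$.

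So no vertex is split, and Lemma \ref{lem:star} provides an isometry $g_x\in\Gamma$ for each vertex $x$. For each edge $xy$, the maps $g_x$ and $g_y$ agree on $p_x-p_y$ for all $p\in U$, so they are equal. As $G$ is connected, $\psi$ is trivial. The result follows from Lemma \ref{lem:branch}(ii).
\end{proof}

\subsection{Vertex-redundant rigidity}

Vertices of small degree call for an argument by analytic continuation. For $m\geq d+1$ and $p\in X^m$, define the proper map
\[
F_p\colon X\to\R^m,\qquad x\mapsto\left(\tfrac12\|x-p_i\|^2\right)_{i=1}^m.
\]
Let $\Sigma_p$ consist of $p_1,\dots,p_m$ and the points $x$ at which the functionals $\varphi_{x-p_i}$ fail to span $X^*$. This set is closed, and $F_p$ is an analytic immersion outside it. Call $p$ \emph{good} if $\cH^{d-1}(\Sigma_p)=0$, where $\cH^{d-1}$ is Hausdorff measure.

\begin{lem}\label{lem:cont}
Let $m\geq d+1$.
\begin{enumerate}[(i)]
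\item Almost every $p\in X^m$ is good.
\item Suppose that $p$ and $q$ are good, and that $F_p$ maps some non-empty open set into $F_q(X)$. Then $\|p_i-p_j\|=\|q_i-q_j\|$ for all $i,j$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\Sigma$ be the set of $z\in(X\sm\{0\})^m$ for which $\varphi_{z_1},\dots,\varphi_{z_m}$ fail to span $X^*$. It is an analytic subset, so it is a countable union of submanifolds. Applying $\varphi$ in each coordinate embeds $\Sigma$ topologically in the variety of $m\times d$ matrices of rank less than $d$, which has codimension $m-d+1\geq2$. So these submanifolds have dimension at most $md-2$.

The set of pairs $(x,p)$ with $(x-p_i)_i\in\Sigma$ is thus a countable union of manifolds of dimension at most $md+d-2$. Apply Sard's theorem to its projection onto $p$. For almost every $p$, the fibre is a countable union of manifolds of dimension at most $d-2$, and so $p$ is good.

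(ii) The map $F_q$ is proper and locally Lipschitz, so $F_q(\Sigma_q)$ is closed and $\cH^{d-1}$-null. Outside $\Sigma_p$, the map $F_p$ is locally a bi-Lipschitz embedding. Hence $\Sigma_p\cup F_p^{-1}(F_q(\Sigma_q))$ is closed and $\cH^{d-1}$-null, and its complement $O$ is therefore dense and connected. Let $O'$ be the set of points of $O$ having a neighbourhood that $F_p$ maps into $F_q(X)$. It is open and non-empty.

Let $x\in O$ lie in the closure of $O'$. Then $F_p(x)$ belongs to the closed set $F_q(X)$, and $F_q$ is an analytic immersion at each of its preimages. By properness there are finitely many of these. So, in a small neighbourhood $W$ of $F_p(x)$, the set $F_q(X)$ is a finite union of submanifolds $M_1,\dots,M_r$, each of which is the common zero set of analytic functions on $W$.

Take a ball $B\subseteq O$ about $x$ with $F_p(B)\subseteq W$. The analytic subsets $B\cap F_p^{-1}(M_k)$ cover the non-empty open set $B\cap O'$. One of them has positive measure, and so equals $B$. Thus $x\in O'$.

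It follows that $O'=O$, and hence $F_p(X)\subseteq F_q(X)$. In particular $F_p(p_i)=F_q(x')$ for some $x'\in X$. The $i$th coordinate forces $x'=q_i$, and the other coordinates give the result.
\end{proof}

Call a graph with at least three vertices \emph{vertex-redundantly rigid} if deleting any one vertex leaves a rigid graph. A rigid graph with at least two vertices has minimum degree at least $d$. So a vertex-redundantly rigid graph has minimum degree at least $d+1$. It is also rigid, since by (G3) adding a vertex of degree at least $d$ preserves rigidity.

\begin{lem}\label{lem:complete}
Every branch of a vertex-redundantly rigid graph $G=(V,E)$ is a branch of the complete graph on $V$.
\end{lem}

\begin{proof}
Let $\psi\colon U\to X^V$ be a branch, let $x\in V$ and put $N=N(x)$. By Lemmas \ref{lem:cont}(i) and \ref{lem:branch}(i), for almost every $p\in U$ both $p|_N$ and $\psi(p)|_N$ are good. By Lemma \ref{lem:Px} the vertex $x$ is not split, so moving $p_x$ only translates $\psi(p)|_N$. Hence $F_{p|_N}$ maps $U_x$ into the image of $F_{\psi(p)|_N}$.

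Lemma \ref{lem:cont}(ii) gives $\|\psi_v(p)-\psi_w(p)\|=\|p_v-p_w\|$ for all $v,w\in N$. By continuity this holds for every $p\in U$. So $\psi$ remains a branch when we make $N$ into a clique, and the new graph is still vertex-redundantly rigid. As $G$ is connected, repeating this step leads to the complete graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertex}]
By Lemmas \ref{lem:branch}(ii) and \ref{lem:complete}, it suffices to show that every branch $\psi\colon U\to X^V$ of a vertex-redundantly rigid complete graph $K_n$ is trivial. If $n>d^2+1$, this follows from Lemmas \ref{lem:Px} and \ref{lem:star}. We deal with smaller $n$ by downward induction.

Fix $x\in V$. It is not split, so after subtracting $\psi_{w_0}$ from every coordinate, for some $w_0\neq x$, we may assume that $\psi_w$ is independent of $p_x$ for all $w\neq x$. Add a new vertex $x'$ adjacent to every vertex of $V-x$. The resulting graph $G'=K_{n+1}-xx'$ is vertex-redundantly rigid. Indeed, deleting $x$ or $x'$ leaves $K_n$, while deleting any other vertex leaves $K_{n-1}$ together with a vertex of degree $n-2\geq d$.

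For $(p,y)\in U\times U_x$, let $\psi'(p,y)$ agree with $\psi(p)$ on $V$, and let it place $x'$ at the position that $\psi$ gives to $x$ when $p_x$ is replaced by $y$. Then $\psi'$ is analytic and $f_{G'}\circ\psi'=f_{G'}$. By Lemma \ref{lem:branch}(i), its restriction to a suitable smaller product of balls is a branch of $G'$. By Lemma \ref{lem:complete} this restriction is a branch of $K_{n+1}$, so it is trivial by induction. Hence $\psi$ is trivial on an open subset of $U$, and therefore on $U$.
\end{proof}

\section{The sum of two Euclidean norms}\label{sec:sum}

\subsection{The space $X_d$}

Put $M_1=I$ and $M_2=\Lambda^2$, and let $Q_k(x)=x^TM_kx$ for $k=1,2$. The norm \eqref{eq:norm} is $\sqrt{Q_1}+\sqrt{Q_2}$, which is analytic away from the origin. Identifying $\R^d$ with its dual, we have
\begin{equation}\label{eq:grad}
\frac{\varphi_z}{\|z\|}=\frac{M_1z}{\sqrt{Q_1(z)}}+\frac{M_2z}{\sqrt{Q_2(z)}}.
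\end{equation}

\begin{lem}\label{lem:roots}
Let $P_1,\dots,P_m$ be pairwise non-proportional positive semidefinite quadratic forms on $\R^n$, each of rank at least two. Then the $2^m$ functions $\prod_{i\in I}\sqrt{P_i}$, for $I\subseteq\{1,\dots,m\}$, are linearly independent over the ring of real polynomials.
\end{lem}

\begin{proof}
No $P_i$ vanishes on a hyperplane, so the $P_i$ are pairwise non-associate irreducible polynomials. Hence no non-empty product of distinct $P_i$ is a square in the field of real rational functions. The square roots are analytic on the connected set where all $P_i$ are positive. By Kummer theory they generate an extension of degree $2^m$ of that field, and the stated products form a basis.
\end{proof}

\begin{lem}\label{lem:iso}
For $d\geq2$, the linear isometries of $X_d$ are the diagonal matrices with entries $\pm1$.
\end{lem}

\begin{proof}
These matrices are clearly isometries. If $g$ is a linear isometry, then $\sqrt{Q_1\circ g}+\sqrt{Q_2\circ g}=\sqrt{Q_1}+\sqrt{Q_2}$. Grouping proportional forms and applying Lemma \ref{lem:roots}, we find that $\{Q_1\circ g,Q_2\circ g\}=\{Q_1,Q_2\}$. An isometry has determinant $\pm1$ and $\det M_1\neq\det M_2$, so $g$ cannot exchange the two forms. Thus $g$ is orthogonal and commutes with $\Lambda^2$, whose eigenvalues are distinct.
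\end{proof}

In particular $X_d$ is not Euclidean, and the results of the previous sections apply to it.

\subsection{Necklaces}

Let $H$ be $K_2$ or a cycle, and let $a,b\geq2$ be integers with $a+b\leq d$. We build the \emph{necklace} $G(H;a,b)$ as follows. For each vertex $i$ of $H$, take a complete graph on a set $V_i$ of $5d^2+2$ vertices. For each edge $ij$ of $H$, add a copy of $K_{a,b}$ with one side in $V_i$ and the other in $V_j$. We call these copies \emph{bundles} and choose them to be vertex-disjoint. Every necklace is 2-connected. By Theorem \ref{thm:conn}(i), each of the complete graphs is rigid, and remains so after the deletion of an edge.

Let $p$ be a placement and let $B$ be a bundle between $V_i$ and $V_j$. For $e=vw\in B$ with $v\in V_i$ and $w\in V_j$, put $z_e=p_w-p_v$. Let $S_B$ be the span of these vectors, and write $\sigma=a+b-1$.

\begin{lem}\label{lem:bundle}
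Let $T$ be a spanning tree of the bundle $B$.
\begin{enumerate}[(i)]
\item The $\sigma$ vectors $z_f$, $f\in T$, span $S_B$.
\item For every $e\in B$, the functional $\varphi_{z_e}$ lies in $S_B+\Lambda^2S_B$. This space has dimension at most $2\sigma$.
\item If $s\in\R^d$ satisfies $Q_k(z_f+s)=Q_k(z_f)$ for $k=1,2$ and all $f\in T$, then $\|z_e+s\|=\|z_e\|$ for all $e\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
The path in $T$ between the ends of $e$ has odd length, and $z_e$ is the alternating sum of the vectors $z_f$ along it. So $z_e$ is an affine combination of these vectors. This gives (i), and (ii) follows from \eqref{eq:grad}. For (iii), note that $Q_k(z+s)-Q_k(z)$ is an affine function of $z$.
\end{proof}

\begin{lem}\label{lem:trees}
If $b\geq5$ and $e$ is an edge of $K_{3,b}$, then $K_{3,b}-e$ contains two edge-disjoint spanning trees.
\end{lem}

\begin{proof}
Label the sides $x_1,x_2,x_3$ and $y_1,\dots,y_b$ so that $e=x_3y_5$. One tree consists of the path $x_1y_1x_2y_2x_3y_3$ and the edges $x_1y_k$ for $k\geq4$. The other consists of the path $y_2x_1y_3x_2y_4x_3y_1$ and the edges $x_2y_k$ for $k\geq5$.
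\end{proof}

\subsection{Proof of the main result}

The first assertion of Theorem \ref{thm:main} follows from Lemma \ref{lem:iso}. We prove the simpler of the two remaining parts first.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $d\geq15$ and $\ell=\lceil d/2\rceil\geq8$. Take $a=\lfloor\ell/2\rfloor$ and $b=\lceil\ell/2\rceil$, and let $G=G(C_{d+1};a,b)$.

An edge cut that splits some $V_i$ has more than $5d^2$ edges, and every other edge cut contains two bundles. So the edge-connectivity of $G$ is $2ab=\lfloor\ell^2/2\rfloor$. This is at least $\lfloor d^2/8\rfloor$, and since $\ell\geq8$ it is also at least $4\ell\geq2d$.

Let $p$ be any placement with non-zero edge lengths. The vectors $u$ that are constant on each $V_i$ form a space of dimension $d(d+1)$, and they satisfy the flex equations inside each $V_i$. By Lemma \ref{lem:bundle}(ii), each of the $d+1$ bundles imposes at most $2(\ell-1)\leq d-1$ independent conditions on this space. So the flexes of $(G,p)$ form a space of dimension at least $d+1$, and not all of them are constant. Thus $G$ is flexible. By Theorem \ref{thm:nec}, it is not globally rigid.
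\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $d\geq14$. Put $\sigma=\lfloor d/2\rfloor$, $a=3$ and $b=\sigma-2\geq5$. Let $H=K_2$ if $d$ is even and $H=C_d$ if $d$ is odd, and let $G=G(H;a,b)$. In both cases
\begin{equation}\label{eq:count}
2\sigma|E(H)|=d(|V(H)|-1).
\end{equation}
Fix a vertex $i_0$ of $H$, and let $Y$ be the space of vectors $t\in(\R^d)^{V(H)}$ with $t_{i_0}=0$. Its dimension is the right side of \eqref{eq:count}. For an edge $f$ in a bundle between $V_i$ and $V_j$, write $t_f=t_j-t_i$, with the same orientation as $z_f$.

We first show that $G-e$ is rigid for every edge $e$. By Lemma \ref{lem:trees}, each bundle contains two edge-disjoint spanning trees that avoid $e$. Let $F_1$ be the union of the first trees, $F_2$ the union of the second trees, and $F=F_1\cup F_2$. By \eqref{eq:count}, the functionals
\[
t\mapsto\varphi_{z_f}(t_f)/\|z_f\|\qquad(f\in F)
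\]
on $Y$ are the rows of a square matrix $R(p)$. At a generic placement every flex of $G-e$ is constant on each $V_i$, so it suffices to show that $\det R$ is not identically zero.

For $c\colon F\to\{1,2\}$, let $R_c(p)$ be the matrix with rows $t\mapsto(M_{c(f)}z_f)^Tt_f$. By \eqref{eq:grad} and multilinearity,
\[
\det R=\sum_c\frac{\det R_c}{\prod_{f\in F}\sqrt{Q_{c(f)}(z_f)}}.
\]
Each $\det R_c$ is a polynomial in $p$, and the quadratic forms $p\mapsto Q_k(z_f)$ are pairwise non-proportional. Multiply by the product of all their square roots and apply Lemma \ref{lem:roots}. This shows that $\det R\equiv0$ only if $\det R_c\equiv0$ for every $c$.

Now let $c$ take the value $k$ on $F_k$. By Lemma \ref{lem:bundle}(i), we have $R_ct=0$ exactly when $t_j-t_i$ is orthogonal to $S_B+\Lambda^2S_B$ for every bundle $B$, where $B$ joins $V_i$ and $V_j$. The vectors $z_f$ on a spanning tree of a bundle can be prescribed freely, and the bundles are vertex-disjoint. So we may choose the $\sigma$-dimensional spaces $S_B$ as we please. Let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis. If $S_B$ is spanned by the vectors $\varepsilon_k+\varepsilon_l$, where $kl$ runs over a matching on $\{1,\dots,d\}$, then $S_B+\Lambda^2S_B$ is spanned by the basis vectors that the matching covers.

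For even $d$ we use a perfect matching, and $R_ct=0$ forces $t=0$. For odd $d$ we use, on the $h$th bundle, a matching that misses only $h$. Then the difference $t_j-t_i$ across that bundle is a multiple of $\varepsilon_h$. The $d$ differences sum to zero around the cycle, so again $t=0$. Thus $\det R_c\not\equiv0$, and $G-e$ is rigid. A generic placement serves for all $e$ at once, so $G$ is redundantly rigid.

It remains to show that $G$ is not globally rigid. Let $p$ be generic, with the points $p_v$, $v\in V_{i_0}$, affinely spanning $\R^d$. Almost every placement has these properties. Choose one spanning tree in each bundle, let $T$ be their union, and define
\[
\Phi\colon Y\to\R^{\{1,2\}\times T},\qquad t\mapsto\bigl(Q_k(z_f+t_f)\bigr)_{k\in\{1,2\},\,f\in T}.
\]
By \eqref{eq:count}, the two spaces have the same dimension. The map $\Phi$ is proper because $H$ is connected and $Q_1$ is positive definite. It is not surjective because its coordinates are non-negative. So it has degree zero.

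If $\D\Phi(0)t=0$ then, by Lemma \ref{lem:bundle}(i) and (ii), assigning the velocity $t_i$ to each vertex of $V_i$ gives a flex of $(G,p)$. As $G$ is rigid, $t=0$. Hence $\D\Phi(0)$ is invertible. If $0$ were the only preimage of $\Phi(0)$, then $\Phi$ would have degree $\pm1$. So there is a non-zero $t\in Y$ with $\Phi(t)=\Phi(0)$.

Let $q$ be obtained from $p$ by translating each $V_i$ by $t_i$. By Lemma \ref{lem:bundle}(iii), $q$ is equivalent to $p$. An isometry carrying $p$ to $q$ would be an affine map fixing an affinely spanning set, and so would be the identity. Since $q\neq p$, the two placements are not congruent. Therefore the globally rigid placements of $G$ form a null set, which has empty interior.
\end{proof}

\subsection{Consequences and open problems}

Let $\lambda(d)$ be the least $k$ such that every 2-connected, $k$-edge-connected graph is globally rigid in every $d$-dimensional analytic normed space with finitely many linear isometries. It is shown in \cite{DHN} that $\lambda(2)=4$, and the conjecture made there would give $\lambda(d)\leq2d$. Theorems \ref{thm:main} and \ref{thm:conn} yield the following.

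\begin{cor}
For every $d\geq15$ we have $d^2/8<\lambda(d)\leq10d^2$.
\end{cor}

In the plane, all analytic norms have the same rigid graphs and the same globally rigid graphs. This too fails in high dimensions.

\begin{cor}
For every $d\geq15$ there are two $d$-dimensional analytic normed spaces, each with finitely many linear isometries, and a graph that is globally rigid in one of them and flexible in the other.
\end{cor}

\begin{proof}
The necklace $G$ in the proof of Theorem \ref{thm:main}(ii) is flexible in $X_d$. We show that it is vertex-redundantly rigid in $\ell_4^d$, so that Theorem \ref{thm:vertex} applies. After a vertex is deleted, the complete graphs remain rigid by Theorem \ref{thm:conn}(i), and they are still connected to one another by intact bundles. Each bundle has $ab\geq d$ edges. So it suffices to show that the functionals $\varphi_{z_e}$ of an intact bundle $B$ span the dual space at a generic placement.

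Up to row scaling, they form the matrix with entries $((z_e)_k)^3$, for $e\in B$ and $1\leq k\leq d$. Its $d$ columns depend on disjoint sets of variables. The polynomials $(x_w-x_v)^3$, $vw\in B$, are linearly independent, so each column ranges over a spanning subset of $\R^B$. Hence the columns can be chosen to be linearly independent.
\end{proof}

Several questions are left open. We do not know whether the dimensions 14 and 15 in Theorem \ref{thm:main} can be lowered, and our examples leave the conjecture of Kitson and Power for $\ell_p^d$ untouched. The proofs of Theorems \ref{thm:conn} and \ref{thm:vertex} use analyticity throughout, and we make no claim about these statements for other norms. Finally, the flexible necklaces have vertex-connectivity only about $d/2$. It would be interesting to know whether vertex-connectivity linear in $d$ forces global rigidity in every analytic normed space with finitely many linear isometries.

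\end{document}
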